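\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\img}{\sqrt{-1}}
\newcommand{\hatvar}{\hat{\varphi}}
\newcommand{\brvar}{\breve{\varphi}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}

\title{Rigidity of orbifold elliptic genera by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Suppose that a compact connected Lie group acts on a closed almost complex
manifold and that $N>1$ divides the first Chern class. The characters which
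make up the elliptic genus of level $N$ are then constant. This is the
rigidity theorem conjectured by Witten \cite{W} and established in
\cite{T}, \cite{BT} and \cite{Hi}; see also \cite{Kr}. Orbifold versions
are due to Dong, Liu and Ma \cite{DLM} and to Hattori \cite{Ha}. Hattori
showed that, when $\Lambda^nTX$ is the $N$-th power of an orbifold line
bundle and $N$ is prime to the orders of the isotropy groups, a suitable
modification of the orbifold elliptic genus of $X$ is rigid.

The purpose of this note is to give a short proof of that result and of its
two companions for the unmodified genus (Theorem \ref{thm:hattori}). All
three are cases of one statement, Theorem \ref{thm:main}, which has no
condition on the isotropy groups.

As usual the fixed point formula turns the genus into an elliptic function,
and the problem is to exclude poles at torsion points. Bott--Taubes and
Hirzebruch do so by a transfer to the fixed sets of finite subgroups of the
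circle. Liu \cite{L} uses modular invariance instead. His method is generally
regarded as the simplest, cf.\ \cite{Wa}, and it is the one followed in
\cite{DLM} and \cite{Ha}. There one computes the modular transforms of the
genus from the transformation law of the theta function, identifies each
transform with a new infinite series of indices, and shows by a convergence
argument that this series has no real poles.

We replace these three steps by one observation. The principal part at a
given point involves only finitely many Taylor coefficients of the function
defining the genus, and a polynomial can be found with the same
coefficients. So the principal part is that of the index of a finite
combination of vector bundles, and is therefore zero. This argument applies
to arbitrary germs of functions (Proposition \ref{prop:key}). Of the theta
quotient we use only the position of its poles and its two translation rules.
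Neither its modular transformations nor the fixed sets of finite subgroups of
the circle appear, and the only substantial result quoted is the fixed point
formula.

The idea of bringing a torsion point to the real axis by a unimodular matrix,
where one can use that an index is a character, is Liu's. The accompanying
substitution on commuting pairs is standard in orbifold theory and is used in
\cite{Ha}. In our proof the matrix only relabels the terms of a finite sum.
Working with germs at torsion points goes back to Grojnowski \cite{G} and to
Rosu's cohomological form of the transfer \cite{R}. What we add is the
interpolation step.

Section 2 fixes notation for sectors. The genera are defined and the theorems
are stated in Section 3, and the fixed point formula is recalled in
Section 4. The proof occupies Sections 5 and 6; the latter also contains the
vanishing theorem. Section 7 treats stably almost complex orbifolds.

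\section{Sectors}

We write $e(w)=\exp(2\pi\img\,w)$. Let $X$ be a closed almost complex
orbifold of dimension $2n$, with isotropy groups $H_x$, and let $r$ be the
least common multiple of their orders. The group $H$ of a chart $(V,H)$ need
not act effectively, and integration over the chart means $|H|^{-1}\int_V$.
Group actions are assumed to preserve the almost complex structure.

The pairs $(x,h)$ with $h\in H_x$, taken up to conjugation, form a closed
almost complex orbifold with charts $(V^h,C(h))$, where $C(h)$ is the
centralizer \cite{Ka}. Its components are the \emph{sectors} of $X$. Over a
sector $Y$ we have
\[ TX=\bigoplus_{0\le f<1}E_f,\qquad E_0=TY, \]
where $h$ acts on $E_f$ by $e(f)$. We put $f_Y=\sum_f f\rank E_f$. If $L$ is
an orbifold line bundle on $X$, then $h$ acts on $L$ over $Y$ by a constant
$e(a_Y)$. Both $f_Y$ and $a_Y$ lie in $\frac1r\Z$. If $L^N\cong\Lambda^nTX$,
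then taking the determinant of $h$ gives
\begin{equation}\label{eq:int}
 f_Y-Na_Y\in\Z .
\end{equation}

Suppose that $S^1$ acts on $X$ and that $L^N\cong\Lambda^nTX$. The generating
vector field is $H$-invariant in each chart. It is therefore tangent to $V^h$,
and its flow preserves the $E_f$. The flow also lifts to $L$, because the
$N$-th power map $L\to\Lambda^nTX$ is a covering off the zero section. The
time one map induces the identity on $X$. Locally it is thus an automorphism
of a chart, combined on $L$ with an $N$-th root of unity, and by compactness
it has finite order. After passing to a finite covering of the circle we may
consequently assume the following: $S^1$ acts on the sectors, on the $E_f$ and
on $L$; the isomorphism $L^N\cong\Lambda^nTX$ is equivariant; and $S^1$ acts
on a chart centered at any fixed point $x$, commuting with $H_x$. Such a
covering has no effect on whether a character is constant.

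\section{Orbifold elliptic genus}

Let $\zeta=e(\sigma)$ with $\sigma\in\C$, and write $\zeta^f=e(f\sigma)$. For
a sector $Y$ define a power series in $q^{1/r}$ by
\[
 \begin{split}
 \E_Y=\bigotimes_f\Bigl(
 &\bigotimes_{j\ge0}\Lambda_{-\zeta q^{j+f}}E_f^*\otimes
  \bigotimes_{j\ge1}\Lambda_{-\zeta^{-1}q^{j-f}}E_f\\
 &\otimes\bigotimes_{j\ge0,\ j+f>0}S_{q^{j+f}}E_f^*\otimes
  \bigotimes_{j\ge1}S_{q^{j-f}}E_f\Bigr),
 \end{split}
\]
where $\Lambda_t$ and $S_t$ are the total exterior and symmetric powers. Let
$D_Y$ be the spin-c Dirac operator of $Y$ and put
$I_Y=\ind(D_Y\otimes\E_Y)$. The \emph{orbifold elliptic genus} is
\[ \hatvar(X)=\zeta^{-n/2}\sum_Y\zeta^{f_Y}I_Y . \]
It is said to be of \emph{level} $N$ when $\sigma=k/N$ with $0<k<N$. Suppose
in that case that $N$ is prime to $r$, and let $\breve f_Y$ be an integer with
$r\breve f_Y\equiv rf_Y \pmod N$. Hattori's \emph{modified orbifold elliptic
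genus} is
\[ \brvar(X)=\zeta^{-n/2}\sum_Y\zeta^{\breve f_Y}I_Y . \]

Let a compact connected Lie group $G$ act on $X$. The coefficients of these
series become linear combinations of characters of $G$ (or of a finite
covering of $G$). A genus is \emph{rigid} if each coefficient is a constant
function on the group. An orbifold line bundle is \emph{genuine} if the
isotropy groups act trivially on its fibers.

\begin{thm}[{\cite[Theorems 3.1, 3.3, 3.4]{Ha}}]\label{thm:hattori}
Let $G$ act on $X$ as above, and let $N>1$.
\begin{enumerate}
\item If $N$ is prime to $r$ and $\Lambda^nTX\cong L^N$ for an orbifold line
bundle $L$, then $\brvar(X)$ of level $N$ is rigid.
\item If $\Lambda^nTX\cong L^N$ for a genuine line bundle $L$, then
$\hatvar(X)$ of level $N$ is rigid.
\item If $\Lambda^nTX$ is trivial, then $\hatvar(X)$ is rigid for every
$\sigma$.
\end{enumerate}
\end{thm}

Hattori attributes (3) essentially to \cite{DLM}. To treat the three cases
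together, let $L$ be any orbifold line bundle with $L^N\cong\Lambda^nTX$, let
$\sigma=k/N$ with $0<k<N$, and set
\[ \varphi_L(X)=\zeta^{-n/2}\sum_Y\zeta^{f_Y-Na_Y}I_Y . \]
Since $\zeta^N=1$, this depends only on the $a_Y$ modulo $\Z$.

\begin{thm}\label{thm:main}
The genus $\varphi_L(X)$ is rigid for every action of a compact connected Lie
group on $X$.
\end{thm}

\begin{proof}[Deduction of Theorem \ref{thm:hattori}]
In case (1), the integer \eqref{eq:int} satisfies
$r(f_Y-Na_Y)\equiv rf_Y\pmod N$. It may be taken for $\breve f_Y$, so
$\brvar(X)=\varphi_L(X)$. In case (2) we may take $a_Y=0$, so
$\hatvar(X)=\varphi_L(X)$. In case (3) the $f_Y$ are integers, and each
coefficient of $\zeta^{n/2}\hatvar(X)$ is a Laurent polynomial in $\zeta$.
Apply (2) with $L$ trivial and $N$ arbitrary. The difference between the
values of such a coefficient at two group elements vanishes at every root of
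unity $\zeta\ne1$, hence identically.
\end{proof}

The union of the circle subgroups is dense in $G$. It therefore suffices to
prove Theorem \ref{thm:main} for $G=S^1$, acting as at the end of Section 2.

\section{The fixed point formula}

Consider the triples $(x,h_1,h_2)$, up to conjugation, where $x\in X^{S^1}$
and $h_1,h_2$ are commuting elements of $H_x$. They form a closed almost
complex orbifold with charts
\[ \bigl(V^{S^1}\cap V^{h_1}\cap V^{h_2},\ C(h_1)\cap C(h_2)\bigr). \]
The letter $F$ will run over its components. We write $F\to Y$ if $(x,h_1)$
lies in the sector $Y$. The $F$ with $F\to Y$ are exactly the sectors of
$Y^{S^1}$.

Over $F$ the bundle $TX$ splits into common eigen-bundles of $S^1$, $h_1$ and
$h_2$. Let $2\pi\img\,y_i$, $1\le i\le n$, be their Chern roots. Suppose that
$e(z)\in S^1$, $h_1$ and $h_2$ act on the eigen-bundle of $y_i$ by $e(m_iz)$,
$e(a_i)$ and $e(b_i)$. Then
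\[ m_i\in\Z,\qquad p_i=(a_i,b_i)\in P:=(\Q/\Z)^2 . \]
The same data for $L$ are denoted by $y_0$, $m_0$, $p_0=(a_0,b_0)$. All of
these depend on $F$. Since $L^N\cong\Lambda^nTX$ equivariantly,
\begin{equation}\label{eq:weights}
 m_1+\dots+m_n=Nm_0 .
\end{equation}
Among $y_1,\dots,y_n$, those with $m_i=0$ and $p_i=0$ belong to $TF$. We number
them $y_1,\dots,y_d$, where $\dim F=2d$, and put
\[ [K]_F=\int_F\Bigl(\prod_{i=1}^d2\pi\img\,y_i\Bigr)K . \]
Here $K$ is a function of the $y_i$, symmetric in the roots of each
eigen-bundle, which may have simple poles along $y_1=0,\dots,y_d=0$. The
product is formed first and is then expanded in powers of the $y_i$. Finally
set
\[ v_i=y_i+m_iz+b_i,\qquad
 \Delta=\prod_{1\le i\le n,\ a_i=0}\bigl(1-e(-v_i)\bigr). \]

We quote the Lefschetz formula for orbifolds, from \cite{V} and
\cite[Theorem 14.1]{D}, applied to a sector $Y$. If $W$ is an
$S^1$-equivariant complex orbifold vector bundle on $Y$ and $z$ is real and
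irrational, then
\begin{equation}\label{eq:fix}
 \ind_{e(z)}(D_Y\otimes W)=\sum_{F\to Y}\Bigl[\frac{\ch W}{\Delta}\Bigr]_F .
\end{equation}
Here $\ch$ is the equivariant Chern character evaluated at $e(z)h_2$. Thus
$\ch L=e(v_0)$, and $\ch E_f$ is the sum of the $e(v_i)$ with $i\ge1$ and
$a_i\equiv f$. The left side of \eqref{eq:fix} is a Laurent polynomial in
$e(z)$ and the right side is meromorphic in $z$, so the identity extends to
complex $z$.

\section{Proof of the main theorem; I interpolation}

No elliptic function occurs in this section.

\begin{prop}\label{prop:key}
For each $p\in P$ let $c_p$ be a complex number and $\psi_p(u)$ a germ of a
meromorphic function at $u=0$. Assume that $\psi_p$ is holomorphic for
$p\ne0$ and that $\psi_0$ has at most a simple pole. Then, for every
$\theta\in P$, the function
\[ \Sigma_\theta(u)=\sum_Fc_{p_0+m_0\theta}
 \Bigl[\prod_{i=1}^n\psi_{p_i+m_i\theta}(y_i+m_iu)\Bigr]_F \]
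is holomorphic at $u=0$.
\end{prop}

\begin{proof}
For $A=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta
\end{smallmatrix}\right)\in SL_2(\Z)$ the substitution
$(h_1,h_2)\mapsto(h_1^\alpha h_2^\beta,h_1^\gamma h_2^\delta)$ does not change
the group generated by the pair. It therefore permutes the $F$, preserves
charts, $y_i$ and $m_i$, and replaces $p_i$ by $Ap_i$. So $\Sigma_\theta$
equals the sum $\Sigma_{A\theta}$ formed from $c_{A^{-1}p}$ and
$\psi_{A^{-1}p}$, which satisfy the same hypothesis. By the Euclidean
algorithm we may thus assume that $\theta=(0,t)$ with $t\in\Q$.

For $p=(a,b)$ define a holomorphic germ by
\[ \tilde\psi_p(u)=\begin{cases}
 \psi_p(u)&\text{if }a\ne0,\\
 (1-e(-b-u))\,\psi_p(u)&\text{if }a=0.\end{cases} \]
Only finitely many subscripts $(a,b)$ occur in $\Sigma_\theta$. For fixed $a$
the points $e(b)\in\C$ are distinct, and $u\mapsto e(b+u)$ gives a local
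coordinate at $e(b)$. By Hermite interpolation there are polynomials $Q_a$ and
$R_a$ such that, for all these subscripts,
\begin{equation}\label{eq:hermite}
 Q_a(e(b+u))\equiv\tilde\psi_{(a,b)}(u),\qquad
 R_a(e(b+u))\equiv c_{(a,b)}\pmod{u^n}.
\end{equation}
For the values of $a$ which do not occur, take $Q_a=R_a=1$.

Given a polynomial $Q$ and a bundle $E$ of rank $\rho$, express
$Q(x_1)\cdots Q(x_\rho)$ in the elementary symmetric functions and substitute
$\Lambda^jE$ for the $j$-th of them. This gives a finite $\C$-linear
combination $Q(E)$ of vector bundles. Put
\[ J(u)=\sum_Y\ind_{e(t+u)}\Bigl(D_Y\otimes R_{a_Y}(L)\otimes
 \bigotimes_fQ_f(E_f)\Bigr). \]
This is a Laurent polynomial in $e(t+u)$, so it is holomorphic. Take $z=t+u$,
so that $v_i=(b_i+m_it)+(y_i+m_iu)$. By \eqref{eq:fix} and by the definition
of $\tilde\psi_p$ we have
\begin{align*}
 J(u)&=\sum_F\Bigl[\frac1\Delta\,R_{a_0}(e(v_0))
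   \prod_{i=1}^nQ_{a_i}(e(v_i))\Bigr]_F,\\
 \Sigma_\theta(u)&=\sum_F\Bigl[\frac1\Delta\,c_{p_0+m_0\theta}
   \prod_{i=1}^n\tilde\psi_{p_i+m_i\theta}(y_i+m_iu)\Bigr]_F .
\end{align*}

Give degree $1$ to $u$ and to each $y_i$. By \eqref{eq:hermite} the two
numerators differ by terms of degree at least $n$. For $i\le d$ the factor
$y_i/(1-e(-y_i))$ has terms of degree at least $0$. There are at most $n-d$
further factors in $1/\Delta$. Each is either holomorphic or has $m_i\ne0$
and a simple pole in $y_i+m_iu$, so its expansion in powers of $y_i$ has terms
of degree at least $-1$. Integration over $F$ selects the terms of degree $d$
in the $y_i$. Hence every power of $u$ in $\Sigma_\theta-J$ has exponent at
least $n-(n-d)-d=0$.
\end{proof}

\section{Proof of the main theorem; II periodicity}

Fix $\tau$ in the upper half plane, let $q=e(\tau)$, and put
\[ \psi(w)=\prod_{j\ge0}\frac{1-\zeta q^je(-w)}{1-q^je(-w)}
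 \prod_{j\ge1}\frac{1-\zeta^{-1}q^je(w)}{1-q^je(w)} . \]
Its poles are simple and lie in $\Z+\Z\tau$. Shifting the index $j$ shows that
\[ \psi(w+1)=\psi(w),\qquad\psi(w+\tau)=\zeta\psi(w). \]
Hence, with $\sigma=k/N$, the expressions
\[ \psi_p(u)=e(a\sigma)\,\psi(u+b-a\tau),\qquad c_p=e(-ka) \]
depend only on the class $p\in P$ of $(a,b)\in\Q^2$. They satisfy the
hypothesis of Proposition \ref{prop:key}. Define a meromorphic function on
$\C$ by
\begin{equation}\label{eq:Psi}
 \Psi(z)=\sum_Fc_{p_0}\Bigl[\prod_{i=1}^n\psi_{p_i}(y_i+m_iz)\Bigr]_F .
\end{equation}

For $F\to Y$, represent the $a_i$ in $[0,1)$. The definitions of $\E_Y$ and
$f_Y$ give
\[ \frac{\ch\E_Y}{\Delta}=\prod_{i=1}^n\psi(v_i-a_i\tau),\qquad
 \zeta^{f_Y-Na_Y}=c_{p_0}\prod_{i=1}^ne(a_i\sigma). \]
For real irrational $z$ the products converge locally uniformly in
$|q^{1/r}|<1$. So by \eqref{eq:fix} the Taylor series of $\Psi(z)$ in
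$q^{1/r}$ is the value of $\zeta^{n/2}\varphi_L(X)$ at $e(z)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s,t\in\Q$ and let $\theta\in P$ be the class of $(s,t)$. For $m\in\Z$ the
definition of $\psi_p$ gives
\[ \psi_p\bigl(u+m(t-s\tau)\bigr)=e(-ms\sigma)\,\psi_{p+m\theta}(u). \]
By \eqref{eq:weights} we also have
\[ c_{p_0}\prod_{i=1}^ne(-m_is\sigma)=c_{p_0}\,e(-km_0s)=c_{p_0+m_0\theta}. \]
Substituting in \eqref{eq:Psi}, we obtain
\begin{equation}\label{eq:shift}
 \Psi(u+t-s\tau)=\Sigma_\theta(u).
\end{equation}

For integers $s,t$ we have $\theta=0$, so \eqref{eq:shift} says that $\Psi$
has periods $1$ and $\tau$. A term of \eqref{eq:Psi} can have a pole only
where $m_iz+b_i-a_i\tau\in\Z+\Z\tau$ for some $m_i\ne0$, hence only at points
of $\Q+\Q\tau$. At those points $\Psi$ is holomorphic by \eqref{eq:shift} and
Proposition \ref{prop:key}. Thus $\Psi$ is entire and doubly periodic, and so
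it is constant.

This holds for every $\tau$. Each coefficient of $\varphi_L(X)$ therefore
takes the same value at all $e(z)$ with $z$ irrational, and by continuity it
is constant on $S^1$.
\end{proof}

The vanishing results of \cite[Section 6]{Ha} follow at once. In the next
statement the circle acts on the charts at its fixed points, but it is not
required to act on $L$ so that \eqref{eq:weights} holds.

\begin{coro}\label{coro:vanish}
Suppose that $m_1+\dots+m_n\equiv l\pmod N$ at every fixed point. If
$\zeta^l\ne1$, then $\varphi_L(X)=0$. If $\Lambda^nTX$ is trivial and
$m_1+\dots+m_n=l\ne0$ at every fixed point, then $\hatvar(X)=0$ for every
$\sigma$.
\end{coro}

\begin{proof}
Formula \eqref{eq:Psi} does not involve $m_0$, and passing to a covering of
the circle only rescales $z$. So $\Psi$ is still constant. Term by term we
have $\Psi(z+\tau)=\zeta^l\Psi(z)$, whence $\Psi=0$. In the second case each
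coefficient of $\zeta^{n/2}\hatvar(X)$ is a Laurent polynomial in $\zeta$
which vanishes at the infinitely many roots of unity with $\zeta^l\ne1$.
\end{proof}

\section{Appendix: stably almost complex orbifolds}

Let $X$ have dimension $2n$, and let $T'X=TX\oplus\R^{2\nu}$ carry a complex
structure. We assume that $G$ and the isotropy groups preserve this structure
and act trivially on $\R^{2\nu}$. Define the $E_f$ by decomposing $T'X$, so
that $E_0=TY\oplus\R^{2\nu}$, and replace $\Lambda^nTX$ by
$\Lambda^{n+\nu}T'X$. The resulting genera agree with those of
\cite[Section 8]{Ha} up to a normalizing factor which does not depend on the
group element.

Each $F$ now carries $n+\nu$ roots, of which $d+\nu$ belong to
$TF\oplus\R^{2\nu}$. Use these $d+\nu$ roots in the definition of $[K]_F$, and
let the sums and products over $1\le i\le n$ run up to $n+\nu$. Then
\eqref{eq:fix} is the Lefschetz formula for the spin-c structure determined by
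$E_0$. There are still $n-d$ normal roots, and $\int_F$ still selects degree
$d$, so the count of degrees in Proposition \ref{prop:key} is unchanged. The
other steps do not involve the number of roots. Hence Theorems
\ref{thm:hattori} and \ref{thm:main} and Corollary \ref{coro:vanish} hold for
stably almost complex orbifolds.

\end{document}
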